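\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Homoclinic solutions for all speeds]{Homoclinic solutions of the suspension bridge equation for all speeds below $\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof that
$$u''''+\beta^2u''+e^u-1=0\quad\text{in }\R$$
has an even homoclinic solution, with exponentially damped oscillating tails, for \emph{every} $\beta\in(0,\sqrt2)$. This contains the theorem of Santra and Wei, who treated $\beta<0.7427\cdots$, and confirms the conjectured range of speeds. The proof is a shooting argument. It needs no critical point theory and no numerical computation.
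\end{abstract}

\maketitle

\section{Introduction}

Localized solutions of fourth order equations are hard to find because their tails oscillate and the maximum principle is not available; see the monograph \cite{PT}. A standard example comes from suspension bridges. McKenna and Walter \cite{MW} found traveling waves in a beam with a piecewise linear restoring force, and Chen and McKenna \cite{CM} proposed the smooth model $w_{tt}+w_{xxxx}+e^w-1=0$. A wave $w=u(x-\beta t)$ of this model satisfies
\begin{equation}\label{eq}
u''''+\beta^2u''+e^u-1=0 .
\end{equation}
A solution is \emph{homoclinic} if $u\in H^2(\R)$ and $u\not\equiv0$.

Smets and van den Berg \cite{SB} obtained a homoclinic solution for almost every $\beta\in(0,\sqrt2)$, by the mountain pass theorem and Struwe's monotonicity trick. Breuer, Hor\'ak, McKenna and Plum \cite{BHMP} found $36$ solutions at $\beta=1.3$ with computer assistance, and conjectured existence for all $\beta\in(0,\sqrt2)$. Santra and Wei \cite{SW} proved existence for all $\beta<\beta_\star\approx0.7427$. They bound the solutions of \cite{SB} by means of their Morse index, several explicitly solved boundary value problems and a numerical check. Later, van den Berg, Breden, Lessard and Murray \cite{BBLM} covered $0.5\le\beta^2\le1.9$ by a computer-assisted proof. We know of no earlier proof for the whole interval.

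\begin{theorem}\label{main}
Let $0<\beta<\sqrt2$, and put $\tau=\frac12\sqrt{2-\beta^2}$, $\omega=\frac12\sqrt{2+\beta^2}$. Then \eqref{eq} has an even homoclinic solution $u$. For some $A>0$ and $\theta_0\in\R$,
\begin{equation}\label{decay}
u(x)=Ae^{-\tau|x|}\cos(\omega|x|+\theta_0)+O(e^{-2\tau|x|})\quad\text{as }|x|\to\infty .
\end{equation}
\end{theorem}

This includes the main theorem of \cite{SW}, Theorem 1.1 there, with its decay statement. The companion result of \cite{SW} on the Swift--Hohenberg equation is not considered here.

The main difficulty in the variational approach is to bound approximate solutions in $H^2(\R)$, since the Ambrosetti--Rabinowitz condition fails. We avoid such a bound altogether, in three steps.

\medskip\noindent
(a) We follow the circle of solutions that leave $0$ at $x=-\infty$, one extremum at a time. Either one of them reaches a point where $u'=u'''=0$, and is then homoclinic by reflection, or their oscillations grow forever.

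\medskip\noindent
(b) Oscillations that grow forever spiral out to a periodic solution, and this forces the second variation at the periodic solution to be nonnegative.

\medskip\noindent
(c) The second variation at such a periodic solution $U$ is in fact negative on average in the direction $U-\mu$, for a suitable constant $\mu$. The reason is that the time which $U$ spends at each level has a log-convex density.

\medskip
Several of the tools are known. Shooting to a point of symmetry is a standard method for these equations \cite{AT,PT}. Treating $u'$ as a function of $u$ goes back to Peletier and Troy \cite{PT}. The variable $|u'|^{3/2}$ and the resulting comparison principle, Lemma \ref{laps} below, are the twist property of van den Berg and Vandervorst \cite{BV}. Lemma \ref{moment} uses the classical method of counting sign changes \cite{KS}, and Lemma \ref{jacobi} is a form of Jacobi's condition \cite{Co}. The second variation was first brought to bear on this conjecture in \cite{SW}. What we believe to be new is step (c) and its use to close the shooting argument. All the lemmas are proved below.

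\medskip\noindent{\bf Notations:} The speed $\beta\in(0,\sqrt2)$ is fixed. We write $F(s)=e^s-1-s$, so that $F(s)>0$ for $s\ne0$ and $F(-h)\le h$ for $h\ge0$. The mean of a periodic function is denoted by $\av{\cdot}$. We define $\alpha\in(0,\pi/2)$ by $e^{i\alpha}=\tau+i\omega$. The roots of $\lambda^4+\beta^2\lambda^2+1$ are then $\pm e^{\pm i\alpha}$.

\section{Preliminaries}

The left side of
\begin{equation}\label{energy}
u'u'''-\tfrac12(u'')^2+\tfrac{\beta^2}{2}(u')^2+F(u)=0
\end{equation}
is constant along solutions of \eqref{eq}. We call a solution satisfying \eqref{energy} a \emph{zero-energy solution}, and always continue it to its maximal interval. At its critical points $(u'')^2=2F(u)$. Hence a critical point at which $u\neq0$ is nondegenerate.

A \emph{lap} is the part of $u$ between two consecutive critical points. The \emph{speed} $P(s)$ of a lap is the value of $|u'|$ at the point where $u=s$. Put $y(x)=|u'(x)|^{1/2}$ and $z(s)=P(s)^{3/2}$. Where $u'\ne0$, the identity \eqref{energy} can be rewritten in either of the forms
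\begin{align}
y''+\tfrac{\beta^2}{4}\,y&=-\tfrac12F(u)\,y^{-3},\label{y}\\
\frac{d^2z}{ds^2}&=-\tfrac34\beta^2z^{-1/3}-\tfrac32F(s)\,z^{-5/3}.\label{z}
\end{align}
In particular, on each lap $y$ is concave in $x$ and $z$ is concave in $s$.

\begin{lemma}\label{laps}
Let $t$ be a nondegenerate critical point of a zero-energy solution $u$.
\begin{enumerate}
\item There are adjacent critical points $t_-<t<t_+$, and $|t_\pm-t|\le2\pi/\beta$.
\item If $u''(t)u'''(t)>0$, then $|u(t_+)-u(t)|>|u(t_-)-u(t)|$. Moreover, the speeds $P_\pm$ of the laps between $t$ and $t_\pm$ satisfy $P_+>P_-$ between the levels $u(t)$ and $u(t_-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(t,t_+)$ be the maximal interval on which $u$ exists and $u'\ne0$. By \eqref{y} and Sturm comparison, its length is at most $2\pi/\beta$. There $y$ is positive and concave, so $u'$ and $u$ are bounded. Thus \eqref{eq} is a linear equation with the bounded forcing $1-e^u$, and $u$ continues past $t_+$. It follows that $u'(t_+)=0$. The same argument gives $t_-$.

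(2) The function $(u')^2-2u''(t)(u-u(t))$ vanishes at $t$, and its derivative is $2u''(t)u'''(t)(x-t)^2+O(|x-t|^3)$. So it changes sign from negative to positive at $t$. Therefore $\zeta=P_+^{3/2}-P_-^{3/2}$, which vanishes at the level $u(t)$, is positive at nearby levels. The right side of \eqref{z} increases with $z$, so $\zeta$ is convex as long as it is positive. Hence $\zeta$ increases with the distance from $u(t)$ throughout the common range of the two laps. At the far end of this range one of the speeds vanishes and $\zeta>0$, so $P_-=0<P_+$ there.
\end{proof}

\begin{defn}
A critical point $t$ is \emph{expanding} if $u(t)u''(t)<0$ and $u''(t)u'''(t)>0$. The first condition says that $t$ is a positive maximum or a negative minimum.
\end{defn}

Next we parametrize the unstable manifold of $0$.

\begin{lemma}\label{unstable}
There are zero-energy solutions $u_\theta$, continuous and $2\pi$-periodic in $\theta\in\R$, such that, uniformly in $\theta$,
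\begin{equation}\label{asym}
u_\theta^{(j)}(x)=e^{\tau x}\cos(\omega x+\theta+j\alpha)+O(e^{2\tau x})\quad\text{as }x\to-\infty,\qquad 0\le j\le3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $G''''+\beta^2G''+G=0$, with $G=G'=G''=0$ and $G'''=1$ at $0$. Then $G$ and its derivatives are $O(e^{\tau x})$ for $x\ge0$. Since $e^u-1=u+F(u)$, we solve
$$u(x)=e^{\tau x}\cos(\omega x+\theta)-\int_{-\infty}^xG(x-\xi)F(u(\xi))\,d\xi ,\qquad x\le X.$$
Near $0$ we have $F(u)=O(u^2)$ and $F'(u)=O(|u|)$. So for $X$ sufficiently negative, the right side is a contraction, uniformly in $\theta$, on the ball of radius $2$ for the norm $\sup_{x\le X}e^{-\tau x}|u(x)|$. The fixed point is continuous and periodic in $\theta$. Differentiating the integral equation gives \eqref{eq}, \eqref{asym} and the continuity of the derivatives in $\theta$. Letting $x\to-\infty$ gives \eqref{energy}.
\end{proof}

\section{Key Inequalities}

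In this section $U$ is a \emph{simple periodic solution}. By this we mean a periodic zero-energy solution with exactly two critical points per period, both nondegenerate, which is even about each of them. All its laps have the same range $[m,M]$ and the same speed $P$. We study the second variation
$$Q(\psi)=\int_\R\big((\psi'')^2-\beta^2(\psi')^2+e^U\psi^2\big)\,dx,\qquad\psi\in C_c^2(\R).$$

\begin{lemma}\label{moment}
Let $\rho$ be a probability density that is positive and log-convex on $(m,M)$ and zero elsewhere. If its third cumulant vanishes, then its fourth cumulant is negative.
\end{lemma}

\begin{proof}
Let $\gamma$ be the Gaussian density with the same mean and variance. Then $\rho$ and $\gamma$ have the same moments up to order three, so the fourth cumulant of $\rho$ equals $\int R\,(\rho-\gamma)$ for any monic quartic polynomial $R$. Since $\log(\rho/\gamma)$ is convex on $(m,M)$, there are $m\le s_1\le s_2\le M$ such that $\rho\le\gamma$ on $(s_1,s_2)$ and $\rho\ge\gamma$ on $(m,s_1)\cup(s_2,M)$. Take $R(s)=(s-m)(s-s_1)(s-s_2)(s-M)$. Then $R\,(\rho-\gamma)\le0$ everywhere, with strict inequality outside $[m,M]$.
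\end{proof}

\begin{lemma}\label{negative}
There is $\psi\in C_c^2(\R)$ with $Q(\psi)<0$.
\end{lemma}

\begin{proof}
Let $K(\lambda)=\log\av{e^{\lambda U}}$. Since $dx=ds/P(s)$ on a lap, $K^{(j)}(\lambda)$ is the $j$-th cumulant of the density proportional to $e^{\lambda s}/P(s)$ on $(m,M)$. This density is log-convex, because $P^{3/2}$ is concave. By Lemma \ref{moment}, $K''''<0$ wherever $K'''=0$. So $K''$ has no local minimum.

Averaging \eqref{eq} gives $\av{e^U}=1$. With $\mu=\av{Ue^U}$ we therefore have
$$K'(0)=\av U,\quad K'(1)=\mu,\quad K''(0)=\av{(U-\av U)^2},\quad K''(1)=\av{e^U(U-\mu)^2}.$$
Multiplying \eqref{eq} by $U$ and averaging, we get
$$D:=\av{\beta^2(U')^2-(U'')^2}=\av{U(e^U-1)}=\int_0^1K''(\lambda)\,d\lambda .$$
On the other hand, completing the square and using $\beta^4<4$,
\begin{equation}\label{square}
D=\tfrac{\beta^4}{4}K''(0)-\Big\langle\big(U''+\tfrac{\beta^2}{2}(U-\av U)\big)^2\Big\rangle<K''(0).
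\end{equation}
Thus the minimum of $K''$ on $[0,1]$ is attained neither at $0$ nor in the interior. It is attained only at $1$, and so $K''(1)<D$.

Now take $\psi=\eta_L(U-\mu)$, where the cutoff $\eta_L$ equals $1$ on $[-L,L]$, vanishes outside $[-L-1,L+1]$, and is bounded in $C^2$ independently of $L$. Then $Q(\psi)=2L\,(K''(1)-D)+O(1)$, which is negative for large $L$.
\end{proof}

Put $p=U'$. Linearizing \eqref{eq} and \eqref{energy} at $U$, and using $e^U-1=-p'''-\beta^2p'$, we obtain
\begin{gather}
\varphi''''+\beta^2\varphi''+e^U\varphi=0,\label{lin}\\
p\varphi'''-p'\varphi''+p''\varphi'-p'''\varphi+\beta^2(p\varphi'-p'\varphi)=0.\label{linenergy}
\end{gather}
Note that $p$ itself satisfies both equations.

\begin{lemma}\label{jacobi}
Suppose that $\varphi$ satisfies \eqref{lin} and \eqref{linenergy}, is not a multiple of $p$, and that $W=p\varphi'-p'\varphi\le0$ on $\R$. Then $Q(\psi)\ge0$ for all $\psi\in C_c^2(\R)$.
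\end{lemma}

\begin{proof}
We first show that $W$ has no zero. Suppose $W(x_0)=0$. Since $p$ and $p'$ never vanish together, we may subtract a multiple of $p$ from $\varphi$ so that $\varphi(x_0)=\varphi'(x_0)=0$. This does not change $W$. At $x_0$ we then have $(\varphi'',\varphi''')\neq(0,0)$ and, by \eqref{linenergy}, $p\varphi'''=p'\varphi''$. If $p(x_0)\ne0$, this gives $W'(x_0)=p(x_0)\varphi''(x_0)\ne0$. If $p(x_0)=0$, it gives $\varphi''(x_0)=0\neq\varphi'''(x_0)$, and so $W\sim\frac13p'(x_0)\varphi'''(x_0)(x-x_0)^3$. In both cases $W$ changes sign, a contradiction.

By Cramer's rule there are now smooth functions $a,b$ such that $\chi''=a\chi'+b\chi$ for both $\chi=p$ and $\chi=\varphi$. Differentiating, $\chi'''=(a'+a^2+b)\chi'+d\chi$ with $d=b'+ab$. Substituting in \eqref{linenergy} and dividing by $W$ gives
$$a'+a^2+2b=-\beta^2 .$$
Hence $\chi'''+\beta^2\chi'=-b\chi'+d\chi$. One more differentiation gives $\chi''''+\beta^2\chi''=(d'-b^2)\chi$, so $b^2-d'=e^U$ by \eqref{lin}. These relations yield
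$$(\psi'')^2-\beta^2(\psi')^2+e^U\psi^2=(\psi''-a\psi'-b\psi)^2+\big(a(\psi')^2+2b\psi\psi'-d\psi^2\big)',$$
and we integrate over $\R$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first show that oscillations cannot grow forever.

\begin{proposition}\label{stop}
No zero-energy solution has an infinite sequence $t_0<t_1<\cdots$ of consecutive critical points that are all expanding.
\end{proposition}

\begin{proof}
Suppose that $u$ is such a solution. We may assume that $t_0$ is a minimum. By Lemma \ref{laps}, the minima $m_k=u(t_{2k})<0$ strictly decrease, the maxima $M_k=u(t_{2k+1})>0$ strictly increase, and the speed at each level increases from one lap to the next.

\smallskip
\emph{Step 1: $u$ is bounded.} Fix $k\ge1$, and put $h=-m_k$ and $r=u'''(t_{2k})>0$. On each of the two laps adjacent to $t_{2k}$, the function $v(x)=u(t_{2k}\pm x)$, $0\le x\le\ell_\pm$, is increasing and satisfies $(v'''+\beta^2v')'=1-e^v<1$. Hence $v'''\le\pm r+x$. Also $v''(0)=\sqrt{2F(-h)}\le\sqrt{2h}$. Integrating three times,
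$$0<v(\ell_\pm)\le-h+\tfrac12\sqrt{2h}\,\ell_\pm^2\pm\tfrac16r\ell_\pm^3+\tfrac1{24}\ell_\pm^4,\qquad \ell_\pm\le2\pi/\beta .$$
Take the minus sign. The inequality shows, uniformly in $k$, first that $h$ is bounded, then that $\ell_-$ is bounded away from $0$ (as $h\ge-m_0$), and then that $r$ is bounded. The plus sign now bounds $M_k$. Thus $m_k\to m<0$ and $M_k\to M>0$.

On these two laps \eqref{eq} is a linear equation with bounded forcing and bounded data at $t_{2k}$. So $u',u'',u'''$ are bounded on $[t_1,\infty)$. Since every lap crosses $[m_0,M_0]$, the lengths of the laps are bounded away from $0$.

\smallskip
\emph{Step 2: the limit is periodic.} Let $u_k=u(t_{2k}+\cdot)$. By the Arzel\`a--Ascoli theorem, along a subsequence $u_k\to U$ in $C^3_{\rm loc}(\R)$ and $t_{2k+j}-t_{2k}\to\sigma_j$ for each $j\in\mathbb Z$. The limit $U$ is a zero-energy solution. The $\sigma_j$ are critical points at which $U$ takes the values $m$ and $M$ alternately, so they are nondegenerate. Between two of them $|U'|^{1/2}$ is concave, as a limit of concave functions, and is not identically zero. So $U$ has no other critical points.

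Since $U(\sigma_{j-1})=U(\sigma_{j+1})$, Lemma \ref{laps}(2), applied to $U(x)$ and to $U(-x)$, gives $U'''(\sigma_j)=0$. By uniqueness for the initial value problem, $U$ is even about each $\sigma_j$. Hence $U$ is a simple periodic solution. The speeds of the laps of $u$ increase to its speed $P$, and therefore
\begin{equation}\label{inside}
(u')^2\le P(u)^2\ \text{ on }[t_0,\infty),\qquad\text{while}\qquad (U')^2=P(U)^2 .
\end{equation}

\smallskip
\emph{Step 3: linearization.} Let $\varepsilon_k=\max_{0\le j\le3}|u_k^{(j)}(0)-U^{(j)}(0)|$. Then $\varepsilon_k\to0$, and $\varepsilon_k>0$ because $m_k\ne m$. The function $\varphi_k=(u_k-U)/\varepsilon_k$ solves \eqref{lin} with $e^U$ replaced by $\int_0^1e^{U+s(u_k-U)}ds$, which tends to $e^U$ locally uniformly. So along a further subsequence, $\varphi_k$ converges in $C^3_{\rm loc}(\R)$ to a nonzero solution $\varphi$ of \eqref{lin}. Since $\varphi'(0)=0\ne U''(0)$, it is not a multiple of $U'$.

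Subtract \eqref{energy} for $U$ from \eqref{energy} for $u_k$, divide by $\varepsilon_k$, and let $k\to\infty$. This gives \eqref{linenergy}. The same operation on \eqref{inside} gives
$$2U'\varphi'\le(P^2)'(U)\,\varphi=2U''\varphi$$
wherever $U'\ne0$. By continuity, $U'\varphi'-U''\varphi\le0$ on $\R$. Lemma \ref{jacobi} now says that $Q\ge0$, which contradicts Lemma \ref{negative}.
\end{proof}

We now shoot with the solutions $u_\theta$, $0\le\theta\le2\pi$. By \eqref{asym}, the critical points of $u_\theta$ near $-\infty$ form a sequence $t_n(\theta)$, $n\le n_0$, with
$$\omega t_n(\theta)+\theta+\alpha=(n+\tfrac12)\pi+o(1)\quad\text{as }n\to-\infty,$$
uniformly in $\theta$. At $t_n(\theta)$ we have
$$(u_\theta,u_\theta'',u_\theta''')=(-1)^ne^{\tau t_n}\big[(\sin\alpha,-\sin\alpha,-\sin2\alpha)+o(1)\big].$$
Recall that $0<\alpha<\pi/2$ and $u_{2\pi}=u_0$. So if $n_0$ is sufficiently negative, the following statement holds for all $n\le n_0$.
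\begin{itemize}
\item[$(S_n)$] The critical point $t_n(\theta)$ is expanding for every $\theta\in[0,2\pi]$, it depends continuously on $\theta$, and $t_n(2\pi)=t_{n-2}(0)$.
\end{itemize}

Suppose that $(S_j)$ holds for all $j\le n$. By Lemma \ref{laps}, $u_\theta$ has a next critical point $t_{n+1}(\theta)$. The value of $u_\theta$ there has the same sign as at $t_{n-1}(\theta)$, and a larger modulus. So $t_{n+1}(\theta)$ is a nondegenerate positive maximum or negative minimum. As $t_n$ and $t_{n+1}$ are consecutive simple zeros of $u_\theta'$, the implicit function theorem shows that $t_{n+1}$ is continuous in $\theta$. From $u_{2\pi}=u_0$ and $(S_n)$ we get $t_{n+1}(2\pi)=t_{n-1}(0)$. Hence the continuous function
$$\theta\longmapsto (u_\theta''u_\theta''')(t_{n+1}(\theta))$$
is positive at $\theta=2\pi$, by $(S_{n-1})$. If it has no zero, then $(S_{n+1})$ holds.

By Proposition \ref{stop}, this induction cannot continue forever. So there are $\theta$ and $t$ with $u_\theta'(t)=u_\theta'''(t)=0$ and $u_\theta(t)\ne0$. The solutions $u_\theta(t+x)$ and $u_\theta(t-x)$ have the same data at $x=0$, so they coincide. Therefore
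$$u(x)=u_\theta(t-|x|)$$
is an even, nonzero solution of \eqref{eq} on $\R$. By \eqref{asym}, it belongs to $H^2(\R)$ and satisfies \eqref{decay} with $A=e^{\tau t}$ and $\theta_0=-\omega t-\theta$. \qed

\section{Range of $\beta$ and Shape of the Solution}

\begin{remark}
The condition $\beta>0$ bounds the length of a lap in Lemma \ref{laps}. The condition $\beta<\sqrt2$ is used twice: it makes $\tau$ positive, and it gives the strict inequality in \eqref{square}. No other restriction on $\beta$ arises.
\end{remark}

\begin{remark}
All critical points of the solution on $x<0$ are expanding. So its maxima are positive and its minima are negative. By Lemma \ref{laps}, both the heights of the maxima and the depths of the minima strictly decrease with $|x|$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AT} C. J. Amick and J. F. Toland, \emph{Homoclinic orbits in the dynamic phase-space analogy of an elastic strut}, European J. Appl. Math. 3 (1992), 97--114.

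\bibitem{BBLM} J. B. van den Berg, M. Breden, J.-P. Lessard and M. Murray, \emph{Continuation of homoclinic orbits in the suspension bridge equation: a computer-assisted proof}, J. Differential Equations 264 (2018), 3086--3130; arXiv:1702.07412.

\bibitem{BV} J. B. van den Berg and R. C. Vandervorst, \emph{Second order Lagrangian twist systems: simple closed characteristics}, Trans. Amer. Math. Soc. 354 (2002), 1393--1420.

\bibitem{BHMP} B. Breuer, J. Hor\'ak, P. J. McKenna and M. Plum, \emph{A computer-assisted existence and multiplicity proof for travelling waves in a nonlinearly supported beam}, J. Differential Equations 224 (2006), 60--97.

\bibitem{CM} Y. Chen and P. J. McKenna, \emph{Traveling waves in a nonlinearly suspended beam: theoretical results and numerical observations}, J. Differential Equations 136 (1997), 325--355.

\bibitem{Co} W. A. Coppel, \emph{Disconjugacy}, Lecture Notes in Math. 220, Springer, 1971.

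\bibitem{KS} S. Karlin and W. J. Studden, \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}, Interscience, 1966.

\bibitem{MW} P. J. McKenna and W. Walter, \emph{Travelling waves in a suspension bridge}, SIAM J. Appl. Math. 50 (1990), 703--715.

\bibitem{PT} L. A. Peletier and W. C. Troy, \emph{Spatial Patterns: Higher Order Models in Physics and Mechanics}, Birkh\"auser, 2001.

\bibitem{SW} S. Santra and J. Wei, \emph{Homoclinic solutions for fourth order traveling wave equations}, SIAM J. Math. Anal. 41 (2009), 2038--2056; arXiv:0904.3147.

\bibitem{SB} D. Smets and J. B. van den Berg, \emph{Homoclinic solutions for Swift--Hohenberg and suspension bridge type equations}, J. Differential Equations 184 (2002), 78--96.

\end{thebibliography}

\end{document}
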